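\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hilb}{\mathcal{H}}
\newcommand{\Ci}{\mathcal{C}^{\infty}}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{Schwinger's method for the propagator of a Berezin-Toeplitz operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Charles and Le Floch on the Schwartz kernel of the propagator of a Berezin-Toeplitz operator. No approximate kernel is constructed and no oscillatory integral is evaluated. Instead, Egorov's theorem and Taylor's formula show that the exact kernel satisfies a scalar linear differential equation along each classical trajectory. Solving it gives the leading term, holomorphic determinant included. The same identity, iterated, gives the complete description of the kernel as a Lagrangian state.
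\end{abstract}

\section{Introduction}

The time evolution of a quantum system is encoded in its propagator, the fundamental solution of Schr\"odinger's equation. As Planck's constant tends to zero, the kernel of the propagator concentrates on the graph of the classical flow, and its phase and amplitude become classical quantities. The usual way to prove this is to guess the shape of the kernel, and to develop enough calculus for kernels of that shape to solve the equation order by order.

For a compact K\"ahler phase space this was carried out by Charles and Le Floch \cite{CLF}, who expressed the amplitude through a holomorphic determinant of the linearized flow. Our purpose is to prove their theorem without any such guess, by differentiating the exact kernel along a trajectory. The three results stated in this introduction are theirs; our contribution is the proof.

\subsection{Berezin-Toeplitz operators}

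Let $L$ and $L'$ be Hermitian holomorphic line bundles over a compact complex manifold $M$ of dimension $n$. Assume that $L$ has curvature $-i\omega$, where $\omega=i\sum h_{ij}\,dz_i\wedge d\bar z_j$ is a K\"ahler form. We write $d$ for the Riemannian distance, $\partial_j=\partial/\partial z_j$, $\db_j=\partial/\partial\bar z_j$ and $\Delta=\sum h^{ij}\partial_i\db_j$. Integrals are taken against $\omega^n/n!$.

Let $\Pi$ be the orthogonal projector onto the space $\Hilb_k$ of holomorphic sections of $L^k\otimes L'$. For $f\in\Ci(M)$, let $T(f)$ be the endomorphism $\psi\mapsto\Pi(f\psi)$ of $\Hilb_k$; the index $k$ will mostly be omitted. A \emph{Toeplitz operator} is a sequence of endomorphisms $B$ of $\Hilb_k$ such that, in operator norm,
\[ B=\sum_{\ell<N}k^{-\ell}T(b_\ell)+\bigo(k^{-N})\qquad\text{for all }N, \]
with $b_\ell\in\Ci(M)$. Its \emph{principal symbol} is $b_0$. The Schwartz kernel $B(y,x)$ of an endomorphism of $\Hilb_k$ is regarded as a linear map from the fiber of $L^k\otimes L'$ at $x$ to the fiber at $y$.

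\subsection{The quantum propagator}

Let $T_t=T(f(\cdot,t,k))$, where $f(\cdot,t,k)$ has an expansion $\sum k^{-\ell}f_{\ell,t}$ in $\Ci(M\times\R)$. We assume that $H_t=f_{0,t}$ is real. The subprincipal symbol $H_t^{\sub}=f_{1,t}+\frac12\Delta H_t$ may be complex. The propagator $U_t$ is defined by
\[ \dot U_t=-ik\,T_tU_t,\qquad U_0=\mathrm{id}. \]
Let $X_t$ be the vector field with $\omega(X_t,\cdot)=-dH_t$, let $\phi_t$ be its flow, and put $x_t=\phi_t(x)$. For $A=L$, $L'$ or the canonical bundle $K$, let $\mathcal T_t^A(x):A_x\to A_{x_t}$ be the parallel transport along the trajectory for the Chern connection. The prequantum lift of the flow is
\[ \phi_t^L(x)=e^{-i\int_0^tH_r(x_r)\,dr}\,\mathcal T^L_t(x). \]

A real symplectic isomorphism $g:S\to S'$ of Hermitian vector spaces induces an isomorphism $K(g)$ of their canonical lines: $K(g)\alpha$ is the element whose pull-back by $g$ agrees with $\alpha$ on $S^{1,0}$. In bases it is the number $(\det g^{1,0})^{-1}$, where $g^{1,0}$ is the complex linear part of $g$. Define $\rho_t(x)\in\C^*$ by
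\[ K(T_x\phi_t)=\rho_t(x)\,\mathcal T^K_t(x), \]
and let $\rho_t^{1/2}$ be its continuous square root with $\rho_0^{1/2}=1$.

\begin{thm}[{\cite[Theorem 1.1]{CLF}}]\label{th:main}
Locally uniformly in $(t,x)\in\R\times M$,
\[ U_t(x_t,x)=\Bigl(\frac k{2\pi}\Bigr)^n\rho_t(x)^{\frac12}\,e^{-i\int_0^tH^{\sub}_r(x_r)\,dr}\,\phi_t^L(x)^{\otimes k}\otimes\mathcal T_t^{L'}(x)+\bigo(k^{n-1}). \]
If $y\neq x_t$, then $U_t(y,x)=\bigo(k^{-\infty})$.
\end{thm}

The complete form of the theorem says that the kernel is, up to normalization, a Lagrangian state family associated with $\Gamma=\{(t,x_t,x)\}\subset\R\times M^2$. In its statement, $\db$ is the Cauchy-Riemann operator of $M\times\overline M$.

\begin{thm}[{\cite[Theorem 4.2]{CLF}}]\label{th:full}
There are smooth sections $F$ of $L\boxtimes\overline L$ and $a_0,a_1,\ldots$ of $L'\boxtimes\overline{L'}$ over $\R\times M^2$ such that, for all $p$ and $N$,
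\begin{equation}\label{eq:full}
\partial_t^p\Bigl(U_t(y,x)-\Bigl(\frac k{2\pi}\Bigr)^nF^k\sum_{\ell<N}k^{-\ell}a_\ell\Bigr)=\bigo(k^{n+p-N})
\end{equation}
locally uniformly. Moreover $|F|<1$ outside $\Gamma$, the sections $\db F$ and $\db a_\ell$ vanish to infinite order along $\Gamma$, and on $\Gamma$
\[ F=\phi^L_t(x),\qquad a_0=\rho_t(x)^{\frac12}\,e^{-i\int_0^tH^{\sub}_r(x_r)\,dr}\,\mathcal T_t^{L'}(x). \]
\end{thm}

\subsection{Smoothed spectral projector}

We also recover the pointwise formula that is deduced from this in \cite{CLF}. Suppose that $T_t=T$ is self-adjoint and independent of $t$, and that $E$ is a regular value of $H$. For $x\in H^{-1}(E)$, let $G_x$ be the orthogonal complement of the complex line spanned by $X_x$. Let $\lambda_x$ be the $(1,0)$-form which vanishes on $G_x$ and equals $1$ on $X_x$. Since $G_x\simeq\ker d_xH/\R X_x$, the flow induces a symplectic map $\Theta:G_x\to G_{x_t}$. Define $\rho'_t(x)$ by
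\[ \rho'_t(x)\,\mathcal T^K_t(x)(\lambda_x\wedge\alpha)=2\|X_x\|^{-2}\,\lambda_{x_t}\wedge K(\Theta)\alpha \]
for $\alpha$ in the canonical line of $G_x$, and take the continuous square root of $\rho'_t$ which is positive at $t=0$.

\begin{cor}[{\cite[Theorem 1.2]{CLF}}]\label{cor:proj}
Let $f(s)=(2\pi)^{-1/2}\int e^{its}\hat f(t)\,dt$ with $\hat f\in\Ci_c(\R)$. For $x,y\in H^{-1}(E)$, the kernel $f(k(E-T))(y,x)$ equals
\[ \Bigl(\frac k{2\pi}\Bigr)^nk^{-\frac12}\sum_{t:\,x_t=y}\hat f(t)\,\rho'_t(x)^{\frac12}\,e^{-i\int_0^tH^{\sub}(x_r)\,dr}\,\mathcal T_t^L(x)^{\otimes k}\otimes\mathcal T_t^{L'}(x)+\bigo(k^{n-\frac32}). \]
It is $\bigo(k^{-\infty})$ at any $(y,x)\in M^2$, unless $H(x)=E$ and $y=x_t$ for some $t$ in the support of $\hat f$.
\end{cor}

\subsection{Discussion}

The idea is visible in the Bargmann space of $\C$, where $T(z)=z$ and $T(\bar z)=k^{-1}\partial_z$. Take $H=\frac12(z^2+\bar z^2)$ and $\psi_t=U_t1$. Since $T(\bar z)$ annihilates $1$, the operator $U_tT(\bar z)U_t^{-1}$ annihilates $\psi_t$. This operator is a multiple of $k^{-1}\partial_z-Zz$ with $Z=-i\tanh t$, so $\partial_z^2\psi_t(0)=kZ\psi_t(0)$. The Schr\"odinger equation at the single point $z=0$ is therefore a closed equation, $\dot\psi_t(0)=-\frac i2Z\psi_t(0)$. It gives $\psi_t(0)=(\cosh t)^{-1/2}$.

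In general, we consider the linear functional $B\mapsto(BU_t)(x_t,x)$. It vanishes when $B$ has on its left a holomorphic coordinate centered at $x_t$. It also vanishes when $B$ has on its right an antiholomorphic coordinate centered at $x$ and conjugated by $U_t$. The symbols of these $2n$ operators generate the ideal of functions vanishing at $x_t$. Hence the functional is determined, on Toeplitz operators, by its value at the identity, and the Schr\"odinger equation closes as in the example.

\subsection{Comparison with earlier results}

Toeplitz propagators were studied by Borthwick, Paul and Uribe \cite{BPU} and by Zelditch and Zhou \cite{ZZ} with the calculus of Boutet de Monvel and Guillemin \cite{BG}, and by Ioos \cite{Io} through parallel transport over a path of complex structures. That the kernel is a Lagrangian state goes back to Charles's thesis \cite{ChPhD}.

The closest work is of course \cite{CLF}; its route is also followed in \cite[Section 3.3]{Re}. That proof starts from the theory of Lagrangian states of \cite{ChLag}: almost holomorphic extensions, the action of Toeplitz operators on these states, and the description of the Bergman kernel as one of them. It extends this theory to families, finds the transport equation from the second term of a complex stationary phase expansion, and solves it through identifications between canonical and determinant bundles. None of these steps is needed here. For Theorems \ref{th:main} and \ref{th:full} we quote only the three facts of Section \ref{sec:facts}. They involve no dynamics, and they belong to the background of \cite{CLF} as well.

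Several of our ideas come from elsewhere. Solving the Heisenberg equations and then ordering the Hamiltonian, so as to obtain a differential equation for the kernel, is Schwinger's method \cite{Sc}; see \cite{BBF} for an exposition with a quadratic Hamiltonian. Conjugated annihilation operators are used in the same spirit in \cite{DMM,Ha}. What we add is that Taylor's formula performs the ordering for any smooth Hamiltonian on a K\"ahler manifold, with errors controlled by operator norms alone. Lemmas \ref{lm:local} and \ref{lm:egorov} are known in substance, and we prove them for completeness. The first is the analytic form of Karabegov's separation of variables \cite{Ka,KS}, obtained by a change of weight in the manner of \cite{De} and by Tuynman's integration by parts \cite{Tu}. The second is Egorov's theorem, for which see \cite{CP}. The vanishing criterion at the end of Section \ref{sec:uniform} is also used in \cite{CLF}.

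\subsection{Outline of the paper}

Section \ref{sec:calculus} sets up the functional and proves the decay away from the graph. Section \ref{sec:graph} completes the proof of Theorem \ref{th:main}. Theorem \ref{th:full} is proved in Section \ref{sec:uniform}, and Corollary \ref{cor:proj} in Section \ref{sec:proj}.

\section{Concentration on the graph}\label{sec:calculus}

In this section we derive three relations satisfied by the exact kernel and deduce that it is negligible away from $\Gamma$. Throughout the paper, $k$ is large and $\equiv$ denotes equality up to $\bigo(k^{-\infty})$. Auxiliary charts, frames and symbols are chosen, locally in the parameters, to depend smoothly on them. All estimates are then locally uniform in the parameters.

\subsection{Standard facts}\label{sec:facts}

\begin{itemize}
\item[(A)] \emph{The Kodaira-H\"ormander estimate} (\cite{Ho65}, \cite[Section 1.5]{MM07}). Fix any metric of positive curvature on $L$. For $k$ large and any smooth section $s$ of $L^k\otimes L'$, there is a smooth section $u$ with $\db u=\db s$ and $\|u\|\leq\|\db s\|$ in the corresponding $L^2$ norms.

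\item[(B)] \emph{The Bergman kernel} (\cite[Theorem 0.1]{MM12}, \cite[Theorem 0.1]{MM15}). The function $(2\pi/k)^n\,\Pi(x,x)$ has a uniform expansion in powers of $k^{-1}$, with smooth coefficients and leading term $1$. Moreover $|\Pi(y,x)|\leq Ck^ne^{-c\sqrt k\,d(y,x)}$ for some $C,c>0$.

\item[(C)] \emph{The product formula} (\cite{BMS}; in this form \cite[Theorem 0.3]{MM12}). The product $T(f)T(g)$ is a Toeplitz operator whose coefficients are bidifferential operators applied to $(f,g)$. With $\beta(f,g)=\sum h^{ij}\partial_if\,\db_jg$,
\[ T(f)T(g)=T(fg)-k^{-1}T(\beta(f,g))+\bigo(k^{-2}). \]
\end{itemize}
The remainders in (C) are continuous and bilinear in $(f,g)$, so by the Banach-Steinhaus theorem the estimates are uniform on bounded subsets of $\Ci(M)$. By (B) and the Cauchy-Schwarz inequality, any endomorphism $B$ of $\Hilb_k$ satisfies
\begin{equation}\label{eq:bound}
\|B(\cdot,x)\|\leq Ck^{n/2}\|B\|,\qquad |B(y,x)|\leq Ck^n\|B\|.
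\end{equation}

\subsection{Locality and Egorov's theorem}

Consider a chart $(z_j)$ with holomorphic frames $e$ of $L$ and $e'$ of $L'$. Write $|e|^2=\exp(-\varphi)$, $|e'|^2=\exp(-\varphi')$ and
\[ \Phi=k\varphi+\varphi'-\log\det(h_{ij}). \]
In the frame $e^k\otimes e'$, the scalar product of sections has density $\exp(-\Phi)$ with respect to a Lebesgue measure. We let $\partial_j$ act on sections through this frame.

\begin{lm}\label{lm:local}
Let $V\subset M$ be open. The following hold uniformly on compact subsets of $V$ and uniformly for $\psi\in\Hilb_k$ of norm $1$.
\begin{enumerate}
\item If $f\in\Ci(M)$ is holomorphic on $V$, then $T(f)\psi\equiv f\psi$.
\item If $\theta$ is a cutoff function supported in the chart and equal to $1$ on $V$, then $T(\theta\,\partial_j\Phi)\psi\equiv\partial_j\psi$.
\end{enumerate}
\end{lm}

\begin{proof}
We claim that if a smooth section $s$ is holomorphic on $V$, then $\Pi s-s=\bigo(k^{-\infty})\|\db s\|$ on any compact subset of $V$. Choose $\chi\in\Ci_c(V,[0,1])$ equal to $1$ on a neighborhood $V'$ of this subset. For small $\epsilon>0$, the metric $|\cdot|^2e^{\epsilon\chi}$ on $L$ has positive curvature. Since $\chi=0$ wherever $\db s\neq0$, (A) gives $u$ with
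\[ \db u=\db s,\qquad\int|u|^2e^{\epsilon k\chi}\leq\|\db s\|^2. \]
Thus $\|u\|\leq\|\db s\|$ and $\|u\|_{L^2(V')}\leq e^{-\epsilon k/2}\|\db s\|$. As $s-u$ is holomorphic, $\Pi s-s=\Pi u-u$. On the compact subset, $\Pi u$ is negligible by the decay in (B). So is $u$, which is holomorphic on $V'$, by the mean value inequality on balls of radius $1/k$. This proves the claim.

For the first assertion take $s=f\psi$. For the second take $s=\theta\,\partial_j\psi$. Cauchy's inequality on balls of radius $1/k$ bounds $\|\db s\|$ by a power of $k$. An integration by parts against elements of $\Hilb_k$ gives $\Pi s=T(\theta\,\partial_j\Phi-\partial_j\theta)\psi$, and the term $\partial_j\theta$ is negligible by the first assertion.
\end{proof}

\begin{lm}\label{lm:egorov}
The operators $U_t^{\pm1}$ are $\bigo(1)$. For $g\in\Ci(M)$, the operator $S_g=U_tT(g)U_t^{-1}$ is a Toeplitz operator with principal symbol $g\circ\phi_t^{-1}$.
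\end{lm}

\begin{proof}
Since $H_t$ is real, $k(T_t-T_t^*)=\bigo(1)$. Hence $\bigl|\frac d{dt}\|U_t\psi\|^2\bigr|\leq C\|U_t\psi\|^2$, which gives the first assertion.

We have $X_tb=i\beta(b,H_t)-i\beta(H_t,b)$. So by (C), $ik[T_t,T(b)]$ is a Toeplitz operator with coefficients $X_tb,D_1b,D_2b,\ldots$, where the $D_m$ are differential operators depending smoothly on $t$. Solve successively, along the trajectories,
\[ (\partial_t+X_t)b_\ell=-\sum_{m=1}^\ell D_mb_{\ell-m}, \]
with initial values $g,0,0,\ldots$ Then $b_0=g\circ\phi_t^{-1}$, and $B=\sum_{\ell<N}k^{-\ell}T(b_\ell)$ satisfies
\[ \tfrac d{dt}(U_t^{-1}BU_t)=U_t^{-1}\bigl(\dot B+ik[T_t,B]\bigr)U_t=\bigo(k^{-N}). \]
Integrating, we obtain $B=S_g+\bigo(k^{-N})$.
\end{proof}

Given $(t,y,x)$, put
\[ \br B=(BU_t)(y,x),\qquad\br f=\br{T(f)}. \]
Thus $\br1=U_t(y,x)$, and $|\br B|\leq Ck^n\|B\|$ by \eqref{eq:bound}. For $B=\bigo(1)$ we have
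\begin{align}
\br{T(f)B}&\equiv f(y)\br B&&\text{if $f$ is holomorphic near $y$},\label{eq:L}\\
\br{BS_g}&\equiv g(x)\br B&&\text{if $g$ is antiholomorphic near $x$},\label{eq:R}\\
\partial_jU_t(y,x)&\equiv\br{\theta\,\partial_j\Phi}&&\text{if $\theta=1$ near $y$},\label{eq:D}
\end{align}
where $\partial_j$ acts on $y$. Indeed, \eqref{eq:L} and \eqref{eq:D} are Lemma \ref{lm:local} applied to $(BU_t)(\cdot,x)$ and $U_t(\cdot,x)$. For \eqref{eq:R}, apply it to the kernel of $(BS_gU_t)^*=T(\bar g)(BU_t)^*$ at $(x,y)$.

By \eqref{eq:L}, $\br f\equiv0$ when $f$ vanishes near $y$. We therefore extend locally defined functions to $M$ by cutoffs without further mention.

\subsection{Decay away from the graph}

The next estimate contains the second assertion of Theorem \ref{th:main}.

\begin{prop}\label{prop:decay}
For every $m$, $|U_t(y,x)|\leq C_mk^n\bigl(1+\sqrt k\,d(y,x_t)\bigr)^{-m}$.
\end{prop}

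\begin{proof}
Let $g$ be antiholomorphic near $x$ with $g(x)=0$, and put $\lambda=g(\phi_t^{-1}y)$. By \eqref{eq:R},
\[ (-\lambda)^m\,U_t(y,x)\equiv\br{(S_g-\lambda)^m}. \]
Let $q=1+\sqrt k\,d(y,\cdot)$. The principal symbol of $S_g-\lambda$ vanishes at $y$, so $S_g-\lambda=T(b)+\bigo(k^{-m})$ for a $k$-dependent function $b$ with $|b|\leq Ck^{-1/2}q$. By (B) and the inequality $q(y'')\leq q(y')(1+\sqrt k\,d(y',y''))$, a pointwise bound $|s|\leq q^j$ implies $|\Pi s|\leq C_jq^j$. Starting from $|U_t(\cdot,x)|\leq Ck^n$, we get $|T(b)^mU_t(\cdot,x)|\leq Ck^{n-m/2}q^m$. Since $q(y)=1$,
\[ |\lambda|^m\,|U_t(y,x)|\leq Ck^{n-m/2}. \]
Take for $g$ the conjugates of $n$ holomorphic coordinates centered at $x$, and also a function equal to $0$ near $x$ and to $1$ outside a small neighborhood of $x$. For one of these choices, $|\lambda|\geq c\,d(\phi_t^{-1}y,x)\geq c'd(y,x_t)$.
\end{proof}

\section{The propagator on the graph}\label{sec:graph}

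In this section we express $\br f$ in terms of $\br1$ and deduce the differential equation satisfied by $U_t(x_t,x)$.

\subsection{Symplectic preliminaries}

Choose normal coordinates $(z_j)$ and normal frames centered at $x_t$, so that $\varphi=|z|^2+\bigo(|z|^4)$ and $\varphi'=\bigo(|z|^2)$. Then $h_{ij}=\delta_{ij}+\bigo(|z|^2)$, and the frames $e$, $e'$ and $\Omega=dz_1\wedge\dots\wedge dz_n$ have zero covariant derivative at $x_t$. Furthermore
\begin{equation}\label{eq:normal}
X_tz_j=i\db_jH_t+\bigo(|z|^2),\qquad\partial_j\Phi=kp_j+p'_j,
\end{equation}
where $p_j=\partial_j\varphi=\bar z_j+\bigo(|z|^3)$, and $p'_j$ is independent of $k$ and vanishes at $x_t$.

Choose also holomorphic coordinates $(w_j)$ centered at $x$, and put $\zeta_j=\bar w_j\circ\phi_t^{-1}$. The common kernel of the $d\zeta_j$ at $x_t$ is $\Lambda=T_x\phi_t(T_x^{1,0}M)$. Since $T_x\phi_t$ is real and symplectic, $\Lambda$ is Lagrangian and the Hermitian form
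\[ -i\omega(\xi,\bar\xi)=|dz(\xi)|^2-|d\bar z(\xi)|^2 \]
is positive definite on it. So $dz$ maps $\Lambda$ isomorphically onto $\C^n$, and $\Lambda$ has a basis
\[ \xi_j=\partial_j+\sum_iZ_{ij}\db_i,\qquad\text{with $Z$ symmetric and $\|Z\|<1$.} \]

In particular the $dz_j$ and $d\zeta_j$ form a basis of $T^*_{x_t}M\otimes\C$. By Taylor's formula with integral remainder, the column $(z,\zeta)$ is the product of a smooth matrix by the column $(z,\bar z)$, and this matrix is invertible near $x_t$. By Taylor's formula again, any smooth function can be written
\begin{equation}\label{eq:div}
f=f(x_t)+\sum_j(z_ja_j+b_j\zeta_j)
\end{equation}
with smooth $a_j$ and $b_j$, on a neighborhood of $x_t$ independent of $f$. Differentiating at $x_t$ shows that $a_j(x_t)=\xi_jf$, and that all the $a_j$ and $b_j$ vanish at $x_t$ if $df$ does.

\subsection{Ordering}

The following lemma is the heart of the proof. Put
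\[ Pf=\Bigl(\Delta f+\frac12\sum_{i,j}Z_{ij}\,\db_i\db_jf\Bigr)(x_t). \]

\begin{lm}\label{lm:order}
For $f\in\Ci(M)$, there is a Toeplitz operator $R$ such that, for $y$ near $x_t$,
\begin{equation}\label{eq:order}
\br f\equiv f(x_t)\br1+\sum_jz_j(y)\br{a_j}+k^{-1}\br R.
\end{equation}
If $df(x_t)=0$, the principal symbol of $R$ takes the value $Pf$ at $x_t$.
\end{lm}

\begin{proof}
By Lemma \ref{lm:egorov}, $S_j:=S_{\bar w_j}=T(\zeta_j+k^{-1}\eta_j)+\bigo(k^{-2})$ for some function $\eta_j$. Define
\[ R=k\sum_j\Bigl(T(z_ja_j+b_j\zeta_j)-T(z_j)T(a_j)-T(b_j)S_j\Bigr). \]
We have $\br{T(z_j)T(a_j)}\equiv z_j(y)\br{a_j}$ by \eqref{eq:L} and $\br{T(b_j)S_j}\equiv0$ by \eqref{eq:R}. So \eqref{eq:order} follows from \eqref{eq:div}. By (C), $R$ is a Toeplitz operator with principal symbol
\begin{equation}\label{eq:symbR}
\sum_j\bigl(\beta(z_j,a_j)+\beta(b_j,\zeta_j)-b_j\eta_j\bigr).
\end{equation}
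If two functions $a$ and $b$ vanish at $x_t$, the Leibniz rule and the symmetry of $Z$ give, at $x_t$,
\[ P(ab)=\beta(a,b)+\sum_i(\db_ia)(\xi_ib). \]
The last sum is zero when $a=z_j$, and also when $b=\zeta_j$. If $df(x_t)=0$, then $a_j$ and $b_j$ vanish at $x_t$, so applying $P$ to \eqref{eq:div} gives the value of \eqref{eq:symbR} at $x_t$.
\end{proof}

For the rest of this section take $y=x_t$, and write $v=\br1=U_t(x_t,x)$. Since $z_j(y)=0$, \eqref{eq:order} gives
\begin{equation}\label{eq:first}
\br f=f(x_t)\,v+\bigo(k^{n-1}).
\end{equation}
Applying this to the principal symbol of $R$, we get
\begin{equation}\label{eq:second}
k\br f=\bigl(kf(x_t)+Pf\bigr)v+\bigo(k^{n-1})\qquad\text{if }df(x_t)=0.
\end{equation}

\subsection{Transport equation}

The operator $P$ also governs the holomorphic determinant, by Liouville's formula.

\begin{lm}\label{lm:rho}
$PH_t=\frac12\Delta H_t(x_t)+\frac i2\,\dot\rho_t(x)/\rho_t(x)$.
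\end{lm}

\begin{proof}
Fix $t$ and a nonzero $\alpha\in K_x$. For $s$ near $t$, write $\mathcal T^K_s(x)\alpha=c(s)\,\Omega(x_s)$. Then $\dot c(t)=0$, because $\nabla\Omega=0$ at $x_t$. Let $u\in\wedge^nT^{1,0}_xM$ be the preimage of $\xi_1\wedge\dots\wedge\xi_n$ under $T_x\phi_t$. By the definition of $\rho_s$, the product $\rho_s(x)\,c(s)\,(\phi_s^*\Omega)(u)$ is the constant $\alpha(u)$. Take its logarithmic derivative at $s=t$. Since $dz_i(\xi_j)=\delta_{ij}$, we obtain with \eqref{eq:normal}
\[ -\frac{\dot\rho_t}{\rho_t}=(\mathcal L_{X_t}\Omega)(\xi_1,\dots,\xi_n)=\sum_j\xi_j(X_tz_j)=i\bigl(2PH_t-\Delta H_t(x_t)\bigr).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\nabla_tv$ be the covariant derivative of $v$ along the trajectory. Since $U_t(\cdot,x)$ is holomorphic, the Schr\"odinger equation, \eqref{eq:D} and \eqref{eq:normal} give
\begin{equation}\label{eq:exact}
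\nabla_tv\equiv-ik\br{T_t}+i\sum_j\db_jH_t(x_t)\,\br{kp_j+p'_j}.
\end{equation}
Introduce the function
\[ \widetilde H=H_t-\sum_j\bigl(\partial_jH_t(x_t)\,z_j+\db_jH_t(x_t)\,p_j\bigr). \]
At $x_t$ it has a critical point, and the same value and second derivatives as $H_t$. We have $\br{z_j}\equiv0$ by \eqref{eq:L} and $\br{p'_j}=\bigo(k^{n-1})$ by \eqref{eq:first}. Using \eqref{eq:first}, \eqref{eq:second} and then Lemma \ref{lm:rho}, we find
\begin{align*}
\nabla_tv&=-ik\br{\widetilde H}-i\br{f_{1,t}}+\bigo(k^{n-1})\\
&=-i\bigl(kH_t(x_t)+PH_t+f_{1,t}(x_t)\bigr)v+\bigo(k^{n-1})\\
&=\Bigl(-ikH_t(x_t)-iH_t^{\sub}(x_t)+\frac{\dot\rho_t}{2\rho_t}\Bigr)v+\bigo(k^{n-1}).
\end{align*}
Without its remainder, this equation has the solution
\[ W=\rho_t(x)^{\frac12}\,e^{-i\int_0^tH^{\sub}_r(x_r)\,dr}\,\phi_t^L(x)^{\otimes k}\otimes\mathcal T_t^{L'}(x), \]
whose norm is nonzero and independent of $k$. Write $v=\sigma W$ with $\sigma=\sigma_k(t,x)\in\C$. Then $\dot\sigma=\bigo(k^{n-1})$ and $\sigma_k(0,x)=\Pi(x,x)$. By (B), $\sigma=(k/2\pi)^n+\bigo(k^{n-1})$. Together with Proposition \ref{prop:decay}, this proves the theorem.
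\end{proof}

\section{Uniform description}\label{sec:uniform}

In this section we prove Theorem \ref{th:full}. Iterating \eqref{eq:order} turns \eqref{eq:D} into a linear differential equation in $y$, which we integrate starting from $y=x_t$.

\begin{lm}\label{lm:all}
Let $B$ be a Toeplitz operator with principal symbol $b$. There are smooth functions $r_\ell(t,y,x)$, defined locally in $(t,x)$ for $y$ near $x_t$, such that for every $N$
\[ \br B=\Bigl(\sum_{\ell<N}k^{-\ell}r_\ell\Bigr)\br1+\bigo(k^{n-N})\qquad\text{when }d(y,x_t)\leq k^{-1/4}. \]
Moreover $r_0=b(x_t)+\sum_j(\xi_jb)\,z_j(y)+\bigo(|z(y)|^2)$.
\end{lm}

\begin{proof}
Since $k(B-T(b))$ is a Toeplitz operator, $\br B$ satisfies \eqref{eq:order} with $f=b$ and another $R$. Apply this identity again to $\br{a_j}$ and $\br R$, and so on. After $m$ steps,
\[ \br B\equiv\sum_{|\nu|+\ell<m}c_{\nu\ell}(t,x)\,z(y)^\nu k^{-\ell}\br1+\sum_{|\nu|+\ell=m}z(y)^\nu k^{-\ell}\br{B_{\nu\ell}}, \]
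where the $c_{\nu\ell}$ are smooth and independent of $m$, and the $B_{\nu\ell}$ are Toeplitz operators. For $d(y,x_t)\leq k^{-1/4}$, the last sum is $\bigo(k^{n-m/4})$. By Borel's lemma, choose $r_\ell$ with Taylor series $\sum_\nu c_{\nu\ell}z^\nu$ at $y=x_t$, and take $m=4N$. The formula for $r_0$ follows from $a_j(x_t)=\xi_jb$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:full}]
\emph{Expansion on $\Gamma$.} Apply Lemma \ref{lm:all} at $y=x_t$ to the right-hand side of \eqref{eq:exact}. Since $\sigma\sim(k/2\pi)^n$, it shows that $\dot\sigma/\sigma$ has a complete expansion in integer powers of $k$ with smooth coefficients. We already know that $\dot\sigma/\sigma=\bigo(k^{-1})$. Integrating in $t$ and using (B), we see that $(2\pi/k)^n\sigma$ has a complete expansion in powers of $k^{-1}$, with smooth coefficients and leading term $1$.

\smallskip
\emph{Expansion near $\Gamma$.} Let $\nabla$ be the covariant derivative in $y$. By \eqref{eq:D} and Lemma \ref{lm:all}, for $d(y,x_t)\leq k^{-1/4}$,
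\begin{equation}\label{eq:radial}
\nabla U_t(y,x)=\Bigl(\sum_{\ell\leq N}k^{1-\ell}\alpha_\ell\Bigr)U_t(y,x)+\bigo(k^{n-N}),
\end{equation}
where the $\alpha_\ell$ are one-forms in $y$ depending smoothly on $(t,x)$. The connection form of $L$ is $-\sum p_j\,dz_j$ and $\xi_ip_j=Z_{ji}$, so
\[ \alpha_0=\sum_j\bigl((Zz)_j-\bar z_j\bigr)dz_j+\bigo(|z|^2). \]
For $y$ near $x_t$, let $\gamma:[0,1]\to M$ be the short geodesic from $x_t$ to $y$. Since $\|Z\|<1$,
\begin{equation}\label{eq:dissip}
\operatorname{Re}\alpha_0(\dot\gamma(s))\leq-c\,s\,d(y,x_t)^2
\end{equation}
with $c>0$. Both \eqref{eq:radial} and \eqref{eq:dissip} are preserved by convex combinations. Using a partition of unity in $(t,x)$, we may thus assume that the $\alpha_\ell$ are defined on a whole neighborhood of $\Gamma$.

Along $\gamma$, in a parallel frame, \eqref{eq:radial} is a scalar linear differential equation. By \eqref{eq:dissip}, the real part of its coefficient is bounded above independently of $k$. Variation of constants therefore gives
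\[ U_t(y,x)=\exp\Bigl(\sum_{\ell\leq N}k^{1-\ell}g_\ell\Bigr)\,\sigma\;\mathcal T_\gamma\circ W+\bigo(k^{n-N}),\qquad g_\ell=\int_\gamma\alpha_\ell, \]
where $\mathcal T_\gamma$ is the parallel transport along $\gamma$. The $g_\ell$ are smooth and vanish on $\Gamma$, and $\operatorname{Re}g_0\leq-\frac c2d(y,x_t)^2$. Set $F=e^{g_0}\,\mathcal T^L_\gamma\circ\phi_t^L(x)$, and define the $a_\ell$ by expanding the remaining factors in powers of $k^{-1}$. Multiply $F$ and the $a_\ell$ by a cutoff with values in $[0,1]$ and equal to $1$ near $\Gamma$. Then $F$ and $a_0$ have the stated values on $\Gamma$, and $|F|<1$ elsewhere. We have proved \eqref{eq:full} for $p=0$ and $d(y,x_t)\leq k^{-1/4}$. For $d(y,x_t)\geq k^{-1/4}$, both $F^k$ and $U_t(y,x)$ are $\bigo(k^{-\infty})$, the latter by Proposition \ref{prop:decay}.

\smallskip
\emph{Derivatives.} Let $\mathcal R_N$ be the difference in \eqref{eq:full}, written in local unitary frames of $L$ and $L'$. The derivatives of order $m$ in $(t,y,x)$ of each of its terms are $\bigo(k^{n+m})$. For $U_t(y,x)$, this follows from the Schr\"odinger equation, \eqref{eq:bound} and Cauchy's inequality on balls of radius $1/k$. The interpolation inequality $\|u\|_{\mathcal C^m}^2\leq C\|u\|_{\mathcal C^0}\|u\|_{\mathcal C^{2m}}$ then gives $\|\mathcal R_{2N}\|_{\mathcal C^m}=\bigo(k^{n+m-N})$. The explicit section $\mathcal R_N-\mathcal R_{2N}$ satisfies the same bound, hence so does $\mathcal R_N$. This proves \eqref{eq:full}.

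\smallskip
\emph{Vanishing of $\db F$ and $\db a_\ell$.} Near $\Gamma$, write $\db F=\vartheta F$ and $c_\ell=\vartheta a_\ell+\db a_{\ell-1}$, with $a_{-1}=0$. Since $\db U_t=0$, the $\mathcal C^1$ bound on $\mathcal R_N$ gives
\[ F^k\sum_{\ell<N}k^{-\ell}c_\ell=\bigo(k^{-N})\qquad\text{for all }N. \]
Take real coordinates on $\R\times M^2$ centered at a point of $\Gamma$, and evaluate at $k^{-1/2}\eta$ with $\eta$ fixed. There $|F|^k$ is bounded below, because $\log|F|$ and its differential vanish on $\Gamma$. Expanding in powers of $k^{-1/2}$, we get
\[ \sum_{2\ell+|\nu|=m}\partial^\nu c_\ell(0)\,\frac{\eta^\nu}{\nu!}=0\qquad\text{for all $m$ and $\eta$.} \]
Each monomial occurs at most once in this sum, so every $c_\ell$ vanishes to infinite order along $\Gamma$. As $c_0=\vartheta a_0$ and $a_0\neq0$ on $\Gamma$, the same holds for $\vartheta$, and then for $\db a_\ell=c_{\ell+1}-\vartheta a_{\ell+1}$.
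\end{proof}

\section{Spectral projector}\label{sec:proj}

In this section we deduce Corollary \ref{cor:proj} by inserting \eqref{eq:full} into
\begin{equation}\label{eq:fourier}
f(k(E-T))(y,x)=\frac1{\sqrt{2\pi}}\int e^{iktE}\,\hat f(t)\,U_t(y,x)\,dt.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:proj}]
Fix $x$ and $y$. By Proposition \ref{prop:decay}, only neighborhoods of the times $t_0\in\operatorname{supp}\hat f$ with $x_{t_0}=y$ contribute to \eqref{eq:fourier}. Near such a time, write $F(t,y,x)=e^{\tau(t)}F(t_0,y,x)$. Compare \eqref{eq:full} for $p=1$ with $\partial_tU_t(y,x)=-ik\br T$ and Lemma \ref{lm:all} for $B=T$. At $t=t_0+k^{-1/2}$ this gives $\tau'+ir_0=\bigo(k^{-1})$, so $\tau'+ir_0$ vanishes to second order at $t_0$. In the coordinates centered at $x_t$ we have $z_j(y)=-i(t-t_0)\db_jH+\bigo((t-t_0)^2)$. Hence
\[ \tau'(t_0)=-iH(x),\qquad\tau''(t_0)=-\kappa,\qquad\text{where }\kappa=\sum_j(\db_jH)(\xi_jH)\text{ at }y. \]

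If $H(x)\neq E$, integrations by parts show that \eqref{eq:fourier} is $\bigo(k^{-\infty})$. If $H(x)=E$, the times $t_0$ are isolated, and $\operatorname{Re}\kappa>0$ because $\|Z\|<1$. For a smooth $h$ supported near $t_0$, the stationary phase lemma in one variable \cite[Theorem 7.7.5]{Ho} reads
\[ \frac1{\sqrt{2\pi}}\int e^{k(itE+\tau(t))}h(t)\,dt=e^{ikt_0E}(k\kappa)^{-\frac12}\bigl(h(t_0)+\bigo(k^{-1})\bigr), \]
with the principal square root. This root is continuous along the trajectory and positive at time $0$, where $Z=0$. Since $e^{it_0E}\phi^L_{t_0}(x)=\mathcal T^L_{t_0}(x)$, it remains to check that $\rho'_{t_0}=\rho_{t_0}/\kappa$.

Take the coordinates $w$ normal at $x$. Rotate $w$ and $z$ so that $X_x^{1,0}=\mu_0\,\partial/\partial w_1$ and $X_y^{1,0}=\mu\,\partial/\partial z_1$ with $\mu_0,\mu>0$. Then $\|X_x\|^2=2\mu_0^2$, $\partial H=i\mu_0\,dw_1$ at $x$, and $\kappa=-i\mu\,\xi_1H$. With $g=T_x\phi_{t_0}$, the definitions give
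\[ \frac{\rho_{t_0}}{\rho'_{t_0}}=\frac{\mu\mu_0\det\Theta^{1,0}}{\det g^{1,0}}. \]
On $\Lambda$ we have $dH\wedge dz_2\wedge\dots\wedge dz_n=(\xi_1H)\,\Omega$. Evaluate both sides on the vectors $g(\partial/\partial w_j)$. Since $g^*dH=dH$ and $dz_j(X_y)=0$ for $j\geq2$, we obtain $i\mu_0\det\Theta^{1,0}=(\xi_1H)\det g^{1,0}$. So the ratio above is $-i\mu\,\xi_1H=\kappa$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBF} F.~A. Barone, H.~Boschi-Filho and C.~Farina. Three methods for calculating the Feynman propagator. \emph{Amer. J. Phys.} 71, 2003. arXiv:quant-ph/0205085.

\bibitem{BMS} M.~Bordemann, E.~Meinrenken and M.~Schlichenmaier. Toeplitz quantization of K\"ahler manifolds and $\mathfrak{gl}(N)$, $N\to\infty$ limits. \emph{Comm. Math. Phys.} 165, 1994.

\bibitem{BPU} D.~Borthwick, T.~Paul and A.~Uribe. Semiclassical spectral estimates for Toeplitz operators. \emph{Ann. Inst. Fourier} 48, 1998.

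\bibitem{BG} L.~Boutet de Monvel and V.~Guillemin. \emph{The spectral theory of Toeplitz operators}. Princeton University Press, 1981.

\bibitem{ChPhD} L.~Charles. \emph{Aspects semi-classiques de la quantification g\'eom\'etrique}. PhD thesis, Universit\'e Paris-Dauphine, 2000.

\bibitem{ChLag} L.~Charles. Quasimodes and Bohr-Sommerfeld conditions for the Toeplitz operators. \emph{Comm. Partial Differential Equations} 28, 2003.

\bibitem{CLF} L.~Charles and Y.~Le Floch. Quantum propagation for Berezin-Toeplitz operators. arXiv:2009.05279.

\bibitem{CP} L.~Charles and L.~Polterovich. Quantum speed limit versus classical displacement energy. \emph{Ann. Henri Poincar\'e} 19, 2018. arXiv:1609.05395.

\bibitem{De} H.~Delin. Pointwise estimates for the weighted Bergman projection kernel in $\C^n$, using a weighted $L^2$ estimate for the $\db$ equation. \emph{Ann. Inst. Fourier} 48, 1998.

\bibitem{DMM} V.~V. Dodonov, I.~A. Malkin and V.~I. Man'ko. Integrals of the motion, Green functions, and coherent states of dynamical systems. \emph{Internat. J. Theoret. Phys.} 14, 1975.

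\bibitem{Ha} G.~A. Hagedorn. Raising and lowering operators for semiclassical wave packets. \emph{Ann. Physics} 269, 1998.

\bibitem{Ho65} L.~H\"ormander. $L^2$ estimates and existence theorems for the $\db$ operator. \emph{Acta Math.} 113, 1965.

\bibitem{Ho} L.~H\"ormander. \emph{The analysis of linear partial differential operators I}. Springer, second edition, 1990.

\bibitem{Io} L.~Ioos. Geometric quantization of Hamiltonian flows and the Gutzwiller trace formula. \emph{Lett. Math. Phys.} 110, 2020. arXiv:1905.03027.

\bibitem{Ka} A.~V. Karabegov. Deformation quantizations with separation of variables on a K\"ahler manifold. \emph{Comm. Math. Phys.} 180, 1996.

\bibitem{KS} A.~V. Karabegov and M.~Schlichenmaier. Identification of Berezin-Toeplitz deformation quantization. \emph{J. Reine Angew. Math.} 540, 2001.

\bibitem{MM07} X.~Ma and G.~Marinescu. \emph{Holomorphic Morse inequalities and Bergman kernels}. Birkh\"auser, 2007.

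\bibitem{MM12} X.~Ma and G.~Marinescu. Berezin-Toeplitz quantization on K\"ahler manifolds. \emph{J. Reine Angew. Math.} 662, 2012. Numbering as in arXiv:1009.4405.

\bibitem{MM15} X.~Ma and G.~Marinescu. Exponential estimate for the asymptotics of Bergman kernels. \emph{Math. Ann.} 362, 2015. Numbering as in arXiv:1310.3776.

\bibitem{Re} N.~R\'eguer. Semiclassical concentration estimates for Berezin-Toeplitz quasimodes for regular energies. arXiv:2504.06648.

\bibitem{Sc} J.~Schwinger. On gauge invariance and vacuum polarization. \emph{Phys. Rev.} 82, 1951.

\bibitem{Tu} G.~M. Tuynman. Quantization: towards a comparison between methods. \emph{J. Math. Phys.} 28, 1987.

\bibitem{ZZ} S.~Zelditch and P.~Zhou. Pointwise Weyl law for partial Bergman kernels. In \emph{Algebraic and analytic microlocal analysis}. Springer, 2018.

\end{thebibliography}

\end{document}
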